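\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\G}{\Gamma}\newcommand{\La}{\Lambda}\newcommand{\T}{\mathbb T}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

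\title[Product rigidity and W$^*$-superrigidity]{Short proofs of product rigidity and W$^*$-superrigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chifan, Diaz-Arias and Drimbe proved that the von Neumann algebra of a finite product of icc non-amenable bi-exact groups remembers the product decomposition. We give a short proof which uses only Ozawa's solidity theorem for products and basic intertwining theory. The point is that a partial flip of $\cL(\La)\ot\cL(\La)$, once corrected by an inner automorphism, induces an automorphism of the group $\La\times\La$. We also give short proofs of their W$^*$-superrigidity theorems for direct products, iterated amalgams and HNN-extensions, and semidirect products.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By Connes' theorem \cite{Co76}, all icc amenable groups $\G$ have the same von Neumann algebra $\cL(\G)$. At the other extreme, $\G$ is \emph{W$^*$-superrigid} if every identification $\cL(\G)=\cL(\La)$ forces $w\T\G w^*=\T\La$ for some unitary $w$. Equivalently, every $*$-isomorphism $\cL(\G)\to\cL(\La)$ is given by a group isomorphism, a character and an inner automorphism. Such groups were first constructed by Ioana, Popa and Vaes \cite{IPV10}.

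A related phenomenon, discovered by Chifan, de Santiago and Sinclair for products of hyperbolic groups \cite{CdSS15}, is that $\cL(\G)$ can remember that $\G$ is a direct product. Chifan, Diaz-Arias and Drimbe \cite{CDD20} extended this to all finite products of icc non-amenable bi-exact groups and obtained three new families of W$^*$-superrigid groups. Further product rigidity results appear in \cite{Dr20,DD25,CD26,ACF26}.

\subsection{Statements of the main results}
The four results below are due to \cite{CDD20}; our contribution is their proofs. The central one is the product rigidity theorem.

\begin{main}\label{A}
Let $\G_1,\dots,\G_n$, $n\ge1$, be icc non-amenable bi-exact groups. Suppose that $\cL(\G_1\times\dots\times\G_n)^t=\cL(\La)$ for a group $\La$ and some $t>0$. Then $\La=\La_1\times\dots\times\La_n$, and there are a unitary $u\in\cL(\La)$ and $t_1,\dots,t_n>0$ with product $t$ such that $u\cL(\La_i)u^*=\cL(\G_i)^{t_i}$ for all $i$.
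\end{main}

The proof in \cite{CDD20} first produces subgroups of $\La$ with large centralizers by Ioana's ultrapower technique \cite{Io11}. It locates their algebras by an augmentation argument involving a Bernoulli action. It then invokes \cite[Theorem 6.1]{DHI16}, which builds commuting subgroups generating a finite index subgroup and finally removes the finite index. The later proofs in \cite{Dr20,CD26,ACF26} also go through the construction of commuting subgroups.

We use none of these steps. Put $\cM=\cL(\La)$. Ozawa's theorem shows that the comultiplication $\Delta:\cM\to\cM\ot\cM$ is a tensor product of embeddings, up to amplification and unitary conjugacy. Consequently the automorphism of $\cM\ot\cM$ exchanging the two copies of one tensor factor can be corrected by an inner automorphism so that it fixes $\Delta(\cM)$. The corrected flips are compatible with the comultiplication of $\La\times\La$ up to a unitary, and this unitary is a scalar because $\La$ is icc. So they induce automorphisms of $\La\times\La$. The two coordinates of the image of $(g,1)$ are then the components of $g$ in a direct product decomposition of $\La$.

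\smallskip
\noindent{\bf Class $\mathcal{IPV}$.} These are the groups $A\wr_{H/K}H$, where $A$ is $\mathbb Z_2$ or $\mathbb Z_3$, the group $H$ is icc, non-amenable, bi-exact and has an infinite normal property (T) subgroup, and $K<H$ is infinite, amenable and malnormal.

\begin{mcor}\label{B}
If $\G$ is a finite product of groups in $\mathcal{IPV}$ and $\cL(\G)^t=\cL(\La)$, then $t=1$ and $w\T\G w^*=\T\La$ for some unitary $w$.
\end{mcor}

\noindent{\bf Class $\mathscr D$.} Call $\Sigma<H$ \emph{isolated} if $[\Sigma:\Sigma\cap g\Sigma g^{-1}]=\infty$ for all $g\in H\setminus\Sigma$, that is, ${\rm QN}^{(1)}_H(\Sigma)=\Sigma$. The class $\mathscr D_0$ consists of the finite products of at least two groups in $\mathcal{IPV}$. The class $\mathscr D_{k+1}$ consists of
\begin{itemize}
\item[i)] the amalgams $H_1*_\Sigma H_2$ with $H_1,H_2\in\mathscr D_k$ and $\Sigma$ isolated in both;
\item[ii)] the groups ${\rm HNN}(H,\Sigma,\varphi)$ with $H\in\mathscr D_k$, with $\Sigma$ and $\varphi(\Sigma)$ isolated in $H$, and with $\Sigma\cap g\varphi(\Sigma)g^{-1}$ of infinite index in both $\Sigma$ and $g\varphi(\Sigma)g^{-1}$ for all $g\in H$.
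\end{itemize}
Here $\Sigma$ is an infinite icc amenable group, the same at every stage of the construction. (In \cite{CDD20} the icc and amenability assumptions are stated in case i) and used in both cases.) Put $\mathscr D=\bigcup_k\mathscr D_k$.

\begin{main}\label{C}
All groups in $\mathscr D$ are W$^*$-superrigid.
\end{main}

\noindent{\bf Class $\mathscr A$.} These are the groups $(\G*\dots*\G)\rtimes\G$ with $m\ge2$ free factors, where $\G$ is a non-trivial icc bi-exact property (T) group acting on each free factor by conjugation. We do not need the additional assumption of \cite{CDD20} that $\G$ is torsion free.

\begin{main}\label{D}
All groups in $\mathscr A$ are W$^*$-superrigid.
\end{main}

For the last two theorems one has to recognize the vertex groups inside $\La$. As in \cite{CI17,CDD20}, we begin by finding two commuting non-amenable subgroups of $\La$, and here we do use Ioana's technique. We then show directly that they lie in a direct sum $\cB$ of corners of vertex algebras satisfying $\Delta(\cB)\subset\cM\ot\cB$. Such an algebra is automatically the algebra of a subgroup. This replaces the analysis of quasi-normalizers and finite index inclusions in \cite[Section 9]{CDD20}. The center of $\cB$ is then removed with Theorem \ref{A}, in place of \cite[Proposition 4.1]{CI17}.

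Several ideas are borrowed. The use of $\Delta$ comes from \cite{PV09,IPV10}, and irreducibility of diagonal embeddings is exploited in a similar spirit in \cite[Section 3]{IPV10}. The study of tensor factors through their partial flips is due to Isono and Marrakchi \cite{IM19}. Section \ref{s3} is a variation on arguments of Ozawa and Popa \cite{OP03}, and Section \ref{s5} repackages arguments of \cite{Po03,IPP05}.

\subsection{Organization of the paper}
Section \ref{s2} collects preliminaries. Theorem \ref{A} and Corollary \ref{B} are proved in Sections \ref{s3} and \ref{s4}. Sections \ref{s5}--\ref{s7} are needed only for Theorems \ref{C} and \ref{D}. No result proved in \cite{CDD20} is used.

\section{Preliminaries}\label{s2}

\subsection{Notation and terminology}
Groups are countable and von Neumann algebras are tracial and separable. The canonical unitaries of $\La$ are denoted by $v_g$ and those of other groups by $u_g$. The \emph{comultiplication} of $\cM=\cL(\La)$ is given by $\Delta(v_g)=v_g\otimes v_g$. It satisfies $\sigma\Delta=\Delta$, where $\sigma$ is the flip of $\cM\ot\cM$. If $\La$ is icc, then only scalars in $\cM^{\bar\otimes k}$ commute with all the $v_g^{\otimes k}$, since the non-trivial orbits of diagonal conjugation on $\La^k$ are infinite.

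For a tensor product of II$_1$ factors $\cB=\cB_1\ot\cdots\ot\cB_n$, we write $\cB_{\hat i}$ for the product of the $\cB_k$ with $k\ne i$. If $s_1\cdots s_n=1$, there is a decomposition $\cB=\cB_1^{s_1}\ot\cdots\ot\cB_n^{s_n}$, well defined up to unitary conjugacy \cite{OP03}. We call any such decomposition, or any unitary conjugate of it, a \emph{rescaling}.

We write $\phi\sim\psi$ if the unital embeddings $\phi,\psi:\cA\to\cB$ are unitarily conjugate. Let $\cH(\phi)$ be $L^2(\cB)$ with the $\cA$-$\cB$ bimodule structure $a\cdot\xi\cdot b=\phi(a)\xi b$. Then $\phi\sim\psi$ if and only if $\cH(\phi)\cong\cH(\psi)$. Moreover, $\cH(\phi)$ is irreducible if and only if $\phi(\cA)'\cap\cB=\mathbb C$.

\subsection{Intertwining}
Let $\cP,\cQ\subset\cM$ be possibly non-unital subalgebras. An \emph{intertwiner} $(p,\theta,v)$ consists of a projection $p\in\cP$, a normal $*$-homomorphism $\theta:p\cP p\to\cQ$ and a non-zero partial isometry $v\in\theta(p)\cM p$ with $\theta(x)v=vx$ for all $x$. If one exists we write $\cP\prec_\cM\cQ$. Let $\mathscr G$ be any group of unitaries generating $\cP$. Popa's criterion \cite[Theorem 2.1 and Corollary 2.3]{Po03} says that $\cP\nprec_\cM\cQ$ if and only if there are $a_n\in\mathscr G$ with $\|E_\cQ(xa_ny)\|_2\to0$ for all $x,y\in\cM$.

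The relation $\cP\prec\cQ$ passes to unital subalgebras of $\cP$. If $\cQ$ is a tensor factor, the relation is unaffected by rescaling, since $\cQ$ and its rescaling have unitarily conjugate corners. We also use the following standard facts.

\begin{itemize}
\item[(I1)] For unital subalgebras, $\cP\prec_\cM\cQ$ implies $\cQ'\cap\cM\prec_\cM\cP'\cap\cM$ \cite[Lemma 3.5]{Va08}.
\item[(I2)] An intertwiner can be \emph{normalized} so that $E_\cQ(vv^*)$ has support $\theta(p)$. In that case, if $p\in\cP_0\subset\cP$ and $\theta(p\cP_0p)\prec_\cQ\cQ_0$, then $\cP_0\prec_\cM\cQ_0$ \cite[Remark 3.8]{Va08}.
\item[(I3)] Let $\cP\subset\cB=\cB_1\ot\cB_2$ be II$_1$ factors with $\cP'\cap\cB$ a factor. If $\cP\prec_\cB\cB_1$, then $\cP\subset\cB_1$ after a rescaling \cite[Proposition 12]{OP03}.
\end{itemize}

Bi-exactness enters the proof of Theorem \ref{A} only through Ozawa's theorem.

\begin{theorem}[{\cite[Theorem 15.1.5 and Lemma 15.3.3]{BO08}}]\label{oz}
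Let $\G=\G_1\times\dots\times\G_n$ be a product of icc non-amenable bi-exact groups, and let $\cQ\subset\cL(\G)^t$ have non-amenable relative commutant. Then $\cQ\prec\cL(\prod_{k\ne j}\G_k)$ for some $j$.
\end{theorem}

The case $t>1$ reduces to that of a corner by cutting $\cQ$ with a small projection in its relative commutant, chosen so that the relative commutant stays non-amenable.

\subsection{Results used only for Theorems \ref{C} and \ref{D}}
Property (T) for tracial von Neumann algebras passes to corners and direct summands, and holds for $\cL(K)$ when $K$ has property (T) \cite{Po01}. The \emph{height} of $a\in\cL(\G)$ is $h(a)=\max_g|\tau(au_g^*)|$. For $K_0<K$, the relation $\cL(K)\prec_{\cL(K)}\cL(K_0)$ forces $[K:K_0]<\infty$ \cite[Lemma 2.5]{DHI16}. In (R2) and (R3), $\La$ is icc and $\cM=\cL(\La)$.

\begin{itemize}
\item[(R1)] Let $H$ be an amalgamated free product or an HNN-extension, and let $\cN$ be tracial. Every property (T) subalgebra of a corner of $\cN\ot\cL(H)$ intertwines into $\cN\ot\cL(H_0)$ for some vertex group $H_0$. See \cite[Theorems 4.3 and 5.1]{IPP05} and \cite[Theorem 3.4]{FV10}.
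\item[(R2)] If $\cQ\subset q\cM q$ has no amenable direct summand and $\cA\subset\cM$ is amenable, then $\Delta(\cQ)\nprec\cM\ot\cA$ \cite[Proposition 7.2(4)]{IPV10}.
\item[(R3)] If $\cP,\cQ\subset\cM$ and $\Delta(\cP)\prec\cM\ot\cQ$, then there are decreasing subgroups $\Omega_k<\La$ with $\cP\prec\cL(\Omega_k)$ for all $k$ and $\cQ'\cap\cM\prec\cL(\bigcup_kC_\La(\Omega_k))$. See \cite{Io11} and \cite[Theorem 4.1]{DHI16}.
\item[(R4)] Let $\G$ be icc and suppose that $p\cL(\G)p=\cL(K)$, with canonical unitaries $(a_k)_{k\in K}$. If $\inf_kh(a_k)>0$, then $p=1$ and $\T K$ is unitarily conjugate to $\T\G$. This is the version for corners of \cite[Theorem 3.1]{IPV10} given by \cite[Theorem 4.1]{KV15}. The other two hypotheses of the latter hold because $K$ and $\G$ are icc.
\end{itemize}

\section{Irreducible inclusions of tensor products}\label{s3}

\begin{lemma}\label{loc}
Let $\cC_1\subset\cB_1$, $\cC_2\subset\cB_2$ and $\cQ\subset\cC_1\ot\cC_2$ be unital inclusions. If $\cQ\prec_{\cB_1\ot\cB_2}\cB_1$, then $\cQ\prec_{\cC_1\ot\cC_2}\cC_1$.
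\end{lemma}

\begin{proof}
For $a\in\cQ$ and $x,y\in\cB_2$ we have $E_{\cB_1}(xay)=E_{\cC_1}(E_{\cC_2}(yx)a)$. Since $E_{\cB_1}$ is $\cB_1$-bimodular, a sequence of unitaries witnessing $\cQ\nprec\cC_1$ in Popa's criterion also witnesses $\cQ\nprec\cB_1$.
\end{proof}

\begin{lemma}\label{int}
Let $\cQ\subset\cB=\cC_0\ot\cC_1\ot\cC_2$ be II$_1$ factors with $\cQ'\cap\cB$ a factor. If $\cQ\prec\cC_0\ot\cC_1$ and $\cQ\prec\cC_0\ot\cC_2$, then $\cQ\prec\cC_0$.
\end{lemma}

\begin{proof}
By (I3) we may rescale so that $\cQ\subset\cC_0\ot\cC_1$. Apply Lemma \ref{loc} to the inclusions $\cC_0\subset\cC_0\ot\cC_2$ and $\cC_1\subset\cC_1$.
\end{proof}

If $\cA_1\ot\cA_2\subset\cB$ is irreducible, then $\cA_1'\cap\cB$ is a factor, because its center commutes with both $\cA_1$ and $\cA_2$. So (I3) and Lemma \ref{int} apply to the tensor factors of an irreducible subfactor.

\begin{proposition}\label{split}
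Let $\cA_1\ot\cdots\ot\cA_n\subset\cB=\cB_1\ot\cdots\ot\cB_n$ be an irreducible inclusion, where $n\ge2$ and all $\cA_i,\cB_i$ are II$_1$ factors. Suppose that for each $i$ there is $f(i)$ with $\cA_{\hat i}\prec\cB_{\widehat{f(i)}}$. Then $f$ is a permutation, and for each $i$ there is a rescaling of $\cB$ for which $\cA_i\subset\cB_{f(i)}$ and $\cA_{\hat i}\subset\cB_{\widehat{f(i)}}$.
\end{proposition}

\begin{proof}
Fix $i$ and put $j=f(i)$. By (I3) we may assume that $\cA_{\hat i}\subset\cB_{\hat j}$. Then $\cA_{\hat i}'\cap\cB=\cD\ot\cB_j$, where $\cD=\cA_{\hat i}'\cap\cB_{\hat j}$ is a factor, and the inclusion $\cA_i\subset\cD\ot\cB_j$ is irreducible. Lemma \ref{loc}, followed by (I1) inside $\cD\ot\cB_j$, gives
\begin{equation}\label{two}
\cA_i\prec_\cB\cB_{\hat j}\ \Longrightarrow\ \cB_j\prec\mathbb C,
\qquad\qquad
\cA_i\prec_\cB\cB_j\ \Longrightarrow\ \cD\prec\mathbb C.
\end{equation}
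Since $\cB_j$ is diffuse, $\cA_i\nprec\cB_{\hat j}$. For $k\ne i$ we have $\cA_i\subset\cA_{\hat k}\prec\cB_{\widehat{f(k)}}$, and therefore $f(k)\ne f(i)$. As $i$ was arbitrary, $f$ is a permutation.

It follows that $\cA_i\prec\cB_{\hat l}$ for all $l\ne j$. Repeated use of Lemma \ref{int} yields $\cA_i\prec\cB_j$, so $\cD$ is a matrix algebra by \eqref{two}. Moving $\cD$ from $\cB_{\hat j}$ to $\cB_j$ is the required rescaling.
\end{proof}

\section{Rigidity for direct products}\label{s4}

The next theorem is the heart of the paper. It makes no assumption on the isomorphism types of the tensor factors.

\begin{theorem}\label{flip}
Let $\cM=\cL(\La)=\cP_1\ot\cdots\ot\cP_n$ be a tensor product of $n\ge2$ II$_1$ factors. Suppose that for each $i$ there is $f(i)$ with $\Delta(\cP_{\hat i})\prec\cM\ot\cP_{\widehat{f(i)}}$. Then $\La=\La_1\times\La_2$ where, after a rescaling, $\cL(\La_1)=\cP_1$ and $\cL(\La_2)=\cP_{\hat1}$.
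\end{theorem}

\begin{proof}
Put $\cN=\cM\ot\cM=\cL(\La\times\La)$ and $\cB_j=\cP_j\ot\cP_j$, so that $\cN=\cB_1\ot\cdots\ot\cB_n$. Let $\sigma_j\in{\rm Aut}(\cN)$ be the flip on $\cB_j$ and the identity on $\cB_{\hat j}$. Let $\Delta_2:\cN\to\cN\ot\cN$ be the comultiplication of $\La\times\La$.

Since $\cM$ is a factor, $\La$ is icc and $\Delta(\cM)\subset\cN$ is irreducible. As $\sigma\Delta=\Delta$, the hypothesis also holds with the two legs exchanged. Lemma \ref{int} then gives $\Delta(\cP_{\hat i})\prec\cB_{\widehat{f(i)}}$. By Proposition \ref{split}, $f$ is a permutation. Moreover, for $j=f(i)$ the map $\Delta$ is unitarily conjugate to the tensor product of two unital embeddings
\[
\cP_i\to\cB_j^s=e\,\mathbb M_d(\cB_j)\,e,\qquad
\cP_{\hat i}\to\cB_{\hat j}^{1/s}=e'\,\mathbb M_d(\cB_{\hat j})\,e'.
\]
Consider the $\cP_i$-$\cB_j$ bimodule $\cK=eL^2(\cB_j)^{\oplus d}$ and the $\cP_{\hat i}$-$\cB_{\hat j}$ bimodule $\cK'=e'L^2(\cB_{\hat j})^{\oplus d}$. Then
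\begin{equation}\label{KK}
\cH(\Delta)\cong\cK\otimes\cK',
\end{equation}
and $\cK,\cK'$ are irreducible because $\cH(\Delta)$ is.

\smallskip
\noindent{\bf Claim 1.} \emph{If $j=f(i)$, then $\sigma_j\Delta\sim\Delta$ and $(\sigma_j\otimes\sigma_j)\Delta_2\sim\Delta_2\sigma_i$.}

\smallskip
\noindent\emph{Proof of Claim 1.} Write $\cK_\sigma$ and $\cK'_\sigma$ for the bimodules obtained by twisting the right actions by the flips of $\cB_j$ and $\cB_{\hat j}$. From $\sigma\Delta=\Delta$ we get $\cK_\sigma\otimes\cK'_\sigma\cong\cK\otimes\cK'$. As $\cP_i$-$\cB_j$ bimodules, the two sides are multiples of the irreducible bimodules $\cK_\sigma$ and $\cK$. Hence $\cK_\sigma\cong\cK$, and so $\cH(\sigma_j\Delta)\cong\cK_\sigma\otimes\cK'\cong\cH(\Delta)$.

In leg notation, $\Delta_2(x\otimes y)=\Delta(x)_{13}\Delta(y)_{24}$. Thus $\cH(\Delta_2)\cong\cK\otimes\cK'\otimes\cK\otimes\cK'$ by \eqref{KK}. The first copy of $\cK$ carries the left action of $\cP_i$ in leg $1$ and the right action of $\cP_j$ in legs $1,3$. The second carries the left action of $\cP_i$ in leg $2$ and the right action of $\cP_j$ in legs $2,4$. The unitary $S$ exchanging the two copies of $\cK$ therefore satisfies
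\[
S(a\cdot\xi\cdot b)=\sigma_i(a)\cdot S\xi\cdot(\sigma_j\otimes\sigma_j)(b),\qquad a\in\cN,\ b\in\cN\ot\cN.
\]
This says that $\Delta_2\sim(\sigma_j\otimes\sigma_j)\Delta_2\sigma_i$. \hfill$\square$

\smallskip
Since $f$ is onto, Claim 1 provides for every $j$ an automorphism $\theta_j\sim\sigma_j$ of $\cN$ which fixes $\Delta(\cM)$ pointwise. It is unique, by irreducibility of $\Delta(\cM)$. The automorphism $\sigma\theta_j\sigma$ has the same two properties, so $\theta_j$ commutes with $\sigma$.

\smallskip
\noindent{\bf Claim 2.} \emph{There is a homomorphism $\vartheta:\La\times\La\to\La\times\La$ with $\theta_1(v_x)\in\T v_{\vartheta(x)}$ for all $x\in\La\times\La$.}

\smallskip
\noindent\emph{Proof of Claim 2.} Choose $i$ with $f(i)=1$. By Claim 1 there is a unitary $W$ with $(\theta_1\otimes\theta_1)\Delta_2={\rm ad}(W)\Delta_2\theta_i$. Evaluating at $v_g\otimes v_g$ shows that $W$ commutes with $v_g^{\otimes4}$ for every $g\in\La$. So $W$ is a scalar, and
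\[
\theta_1(v_x)\otimes\theta_1(v_x)=\Delta_2(\theta_i(v_x)),\qquad x\in\La\times\La.
\]
The Fourier coefficients of the right side vanish at all pairs $(y,z)$ of distinct elements of $\La\times\La$. Hence the unitary $\theta_1(v_x)$ has only one non-zero Fourier coefficient. The resulting map $\vartheta$ is multiplicative because $\theta_1$ is. \hfill$\square$

\smallskip
Define endomorphisms $\alpha,\beta$ of $\La$ by $\vartheta(g,1)=(\beta(g),\alpha(g))$. As $\theta_1$ commutes with $\sigma$, we have $\vartheta(1,g)=(\alpha(g),\beta(g))$. The elements $(g,1)$ and $(1,h)$ commute, so the subgroups $\La_1=\alpha(\La)$ and $\La_2=\beta(\La)$ commute. From $\vartheta(g,g)=(g,g)$ we get $g=\alpha(g)\beta(g)$. Thus $\La_1\cap\La_2$ is central in $\La$, hence trivial. We conclude that $\La=\La_1\times\La_2$, with coordinate projections $\alpha$ and $\beta$.

It remains to locate the two algebras; compare \cite[Section 3]{IM19}. We have $\vartheta(1,g)=(g,1)$ for $g\in\La_1$ and $\vartheta(g,1)=(g,1)$ for $g\in\La_2$. Since $\theta_1\sim\sigma_1$, it follows that
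\[
\cL(\La_1)\otimes1\prec_\cN\sigma_1(1\otimes\cM)=\cP_1\ot\cP_{\hat1},\qquad
\cL(\La_2)\otimes1\prec_\cN\sigma_1(\cM\otimes1)=\cP_{\hat1}\ot\cP_1.
\]
The two targets are complementary tensor factors of $\cN$, containing $\cP_1\otimes1$ and $\cP_{\hat1}\otimes1$ respectively. Lemma \ref{loc} gives $\cL(\La_1)\prec_\cM\cP_1$ and $\cL(\La_2)\prec_\cM\cP_{\hat1}$. By (I1) neither subgroup is all of $\La$, so both algebras are II$_1$ factors. Apply Proposition \ref{split} to the equality $\cL(\La_1)\ot\cL(\La_2)=\cP_1\ot\cP_{\hat1}$. After a rescaling we get $\cL(\La_1)\subset\cP_1$ and $\cL(\La_2)\subset\cP_{\hat1}$. Taking relative commutants gives the reverse inclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We use induction on $n$, the case $n=1$ being trivial. Put $\cP_1=\cL(\G_1)^t$ and $\cP_i=\cL(\G_i)$ for $i\ge2$, so that $\cM=\cL(\La)=\cP_1\ot\cdots\ot\cP_n$. The factor $\cM\ot\cM$ is an amplification of the algebra of a product of $2n$ bi-exact groups, and $\Delta(\cP_{\hat i})$ commutes with the non-amenable factor $\Delta(\cP_i)$. By Theorem \ref{oz}, $\Delta(\cP_{\hat i})$ intertwines into $\cM\ot\cP_{\hat j}$ or $\cP_{\hat j}\ot\cM$ for some $j$. These alternatives are equivalent, since $\sigma\Delta=\Delta$.

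Theorem \ref{flip} now gives $\La=\La_1\times\La'$, a unitary $u$ and $t_1>0$ with
\[
u\cL(\La_1)u^*=\cL(\G_1)^{t_1},\qquad u\cL(\La')u^*=\cL(\G_2\times\dots\times\G_n)^{t/t_1}.
\]
Apply the induction hypothesis to the second equality. The unitary it provides commutes with $\cL(\G_1)^{t_1}$, so the first equality is preserved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
For a single group in $\mathcal{IPV}$, the statement is the superrigidity theorem of \cite[Section 8]{IPV10}. These groups are icc and non-amenable. They are bi-exact, like every generalized wreath product with amenable base, amenable stabilizers and bi-exact acting group (\cite{De18}; see also \cite[Theorem A]{CY26}). Apply Theorem \ref{A}, and then the case of a single group to each equality $u\cL(\La_i)u^*=\cL(\G_i)^{t_i}$.
\end{proof}

\section{The classes $\mathscr D$ and $\mathscr A$ and their vertex algebras}\label{s5}

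From now on $G\in(\mathscr D\setminus\mathscr D_0)\cup\mathscr A$. If $G\in\mathscr D$, let $G_1,\dots,G_m<G$ be the groups from $\mathscr D_0$ used in its construction. If $G\in\mathscr A$, let $\Sigma$ be the acting copy of $\G$, and let $G_j$ be generated by $\Sigma$ and the $j$-th free factor. In this case $G=G_1*_\Sigma\dots*_\Sigma G_m$, and the map $(\lambda,\gamma)\mapsto(\lambda\gamma,\gamma)$ identifies $G_j=\G\rtimes\G$ with $\G\times\G$ and $\Sigma$ with the diagonal.

Put $\cM=\cL(G)$ and $\cM_j=\cL(G_j)$. For a subset $S$ of a group, let $e_S$ be the orthogonal projection onto $\ell^2(S)$. We use the same symbol for $1\otimes e_S$.

\begin{lemma}\label{groups}
\begin{enumerate}
\item Unless $i=j$ and $g\in G_i$, the group $G_i\cap gG_jg^{-1}$ lies in a conjugate of $\Sigma$.
\item Finite index subgroups of $\Sigma$ have trivial centralizer in $G$. In particular, $G$ is icc.
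\item If $G\in\mathscr A$ and $s,t\in G$, then $s\Sigma t$ meets each coset of $\G\times1$ or $1\times\G$ in $G_j$ at most once. Hence $\|e_{s\Sigma t}(a\otimes b)\|_2\le h(a)\|b\|_2$ for $a\otimes b\in\cM_j$, and symmetrically in $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the Bass--Serre tree of the last step in the construction of $G$. The groups $G_i$ and $gG_jg^{-1}$ come with vertices that they fix. If these differ, the intersection fixes an edge. If they agree, then $G_i$, $G_j$ and $g$ lie in one vertex group, and we use induction.

(2) Let $G\in\mathscr D$. By definition, the intersection of the stabilizers of two distinct adjacent edges of this tree has infinite index in each. So a finite index subgroup of $\Sigma$ fixes exactly one edge. Its centralizer therefore lies in $\Sigma$, and is trivial as $\Sigma$ is icc. Now let $G\in\mathscr A$, and suppose that $(k,\gamma)\in(\G*\dots*\G)\rtimes\G$ centralizes a finite index subgroup of $\Sigma$. Since $\G$ is icc, first $\gamma=1$, and then the reduced word $k$ has no letters.

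(3) Either coordinate projection $G_j\to\G$ extends to a homomorphism $G\to\G$ that is injective on $\Sigma$, hence on $s\Sigma t$. The estimate follows by summing the squared Fourier coefficients.
\end{proof}

The next lemma is Popa's mixing argument \cite[Theorem 3.1]{Po03}.

\begin{lemma}\label{mix}
Let $H,K<L$ be arbitrary groups, let $g\in L$ and let $\cN$ be tracial. Let $a_n\in\cN\ot\cL(H)$ and $b_n\in\cN\ot\cL(K)$ be bounded sequences with $\|e_{s(H\cap gKg^{-1})t}(a_n)\|_2\to0$ for all $s,t\in H$. If $x\in\cN\ot\cL(L)$ satisfies $a_nxb_n=x$ for all $n$, then $e_{HgK}(x)=0$.
\end{lemma}

\begin{proof}
For $g_1,g_2\in HgK$ and $c_1,c_2\in\cN$, the number $|\langle a_n(c_1\otimes u_{g_1})b_n,c_2\otimes u_{g_2}\rangle|$ is at most a constant times $\|e_S(a_n)\|_2$, where $S=H\cap g_2Kg_1^{-1}$. This set is empty or of the form $s(H\cap gKg^{-1})t$ with $s,t\in H$. By density, $\langle a_n\xi b_n,\xi\rangle\to0$ for $\xi=e_{HgK}(x)$. But $a_n\xi b_n=\xi$.
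\end{proof}

Let $\cN$ be either $\mathbb C$ or $\cM$, and put $\tM=\cN\ot\cM$ and $\tM_j=\cN\ot\cM_j$. We say that a bounded sequence $a_n\in\tM$ \emph{escapes} if $\|e_{s\Sigma t}(a_n)\|_2\to0$ for all $s,t\in G$. This property is preserved by left and right multiplication by fixed elements, by $E_{\tM_j}$, and by uniform $\|\cdot\|_2$-limits. Lemmas \ref{groups}(1) and \ref{mix} show that if $a_n\in\tM_i$ escapes and $b_n\in\tM_j$ is bounded, then
\begin{equation}\label{mal}
a_nxb_n=x\ \text{ for all }n\quad\Longrightarrow\quad x\in\tM_i\ \text{ if }i=j,\qquad x=0\ \text{ if }i\ne j.
\end{equation}

Let $\cQ\subset q\tM q$ be a subalgebra with unit $q$, and put $\cQ^c=\cQ'\cap q\tM q$. We use the following terms.
\begin{itemize}
\item $\cQ$ is \emph{large} if $\cQ\nprec\cN\ot\cL(\Sigma)$, that is, if it contains an escaping sequence of unitaries.
\item $\cQ$ is \emph{elliptic} if for every non-zero projection $p\in\cQ^c$ there is $j$ with $\cQ p\prec\tM_j$.
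\item A \emph{$j$-chart} for $\cQ$ is a partial isometry $w\in\tM$ with $w^*w\in\cQ^c$ and $w\cQ w^*\subset\tM_j$.
\item An \emph{atlas} is a family $(w_j)_{j\le m}$, where $w_j$ is a possibly zero $j$-chart, the projections $w_j^*w_j$ are orthogonal, and their sum $z$ satisfies $\cQ(q-z)\nprec\tM_j$ for all $j$. It is \emph{full} if $z=q$.
\end{itemize}
An atlas of an elliptic algebra is necessarily full.

\begin{lemma}\label{chart}
\begin{enumerate}
\item If $(p,\theta,v)$ is an intertwiner from $\cQ$ to $\tM_j$ and $\theta(p\cQ p)$ is large, then $\cQ\vee\cQ^c$ has a non-zero $j$-chart.
\item Every large algebra has an atlas.
\item If $\cQ$ is large with atlas $(w_j)$, then every $j$-chart for $\cQ$ lies in $\tM_jw_j$, and $w_j$ is a chart for $\cQ\vee\cQ^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\cR=\cQ\vee\cQ^c$ and note that $v^*v\in p\cQ^c\subset\cR$. The elements of $v\cQ^cv^*$ commute with $\theta(p\cQ p)$, so they lie in $\tM_j$ by \eqref{mal}. Hence $v\cR v^*\subset\tM_j$. Take partial isometries $r_l\in\cR$ with $r_l^*r_l\le v^*v$ such that $\sum_lr_lr_l^*$ is the central support of $v^*v$ in $\cR$. In the II$_1$ factor $\tM_j$, choose partial isometries $s_l$ with orthogonal ranges and $s_l^*s_l=vr_l^*r_lv^*$. Then $\sum_ls_lvr_l^*$ is a non-zero $j$-chart for $\cR$.

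(2) Suppose first that $\cQ$ is large and $\cQ\prec\tM_j$. Take a normalized intertwiner and escaping unitaries $a_n\in p\cQ p$. The sequence $\theta(a_n)E_{\tM_j}(vv^*)=E_{\tM_j}(va_nv^*)$ escapes. Hence so does $\theta(a_n)$, and $\cQ$ has a non-zero $j$-chart by (1).

Now, for any large $\cQ$, take a maximal family of non-zero charts with orthogonal right supports. After left multiplication by unitaries of $\tM_j$, the $j$-charts in the family have orthogonal left supports as well. Their sum is then a $j$-chart $w_j$. By maximality and the previous paragraph, $(w_j)$ is an atlas.

(3) Let $w$ be a $j$-chart. Put $y=w(q-z)$. For unitaries $a\in\cQ$, the element $E_{\tM_j}(yay^*)=waw^*E_{\tM_j}(yy^*)$ has $2$-norm $\|E_{\tM_j}(yy^*)\|_2$. Since $\cQ(q-z)\nprec\tM_j$, this forces $y=0$. Next, for escaping unitaries $a_n\in\cQ$ we have $(wa_nw^*)(ww_i^*)(w_ia_n^*w_i^*)=ww_i^*$. By \eqref{mal},
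\[
w=\sum_i(ww_i^*)w_i=(ww_j^*)w_j\in\tM_jw_j.
\]
Applying this to the charts $w_ju$, with $u\in\cQ^c$ unitary, gives $w_j\cQ^c\subset\tM_jw_j$. So $w_j^*w_j$ commutes with $\cQ^c$ and $w_j\cQ^cw_j^*\subset\tM_j$.
\end{proof}

\section{Recovering the peripheral subgroups}\label{s6}

For the rest of the paper we assume that $\cM=\cL(G)=\cL(\La)$, and $\Delta$ is the comultiplication of $\La$. Write $G_i=\G_i'\times\G_i''$, where $\G_i'$ is the first bi-exact factor and $\G_i''$ is the product of the others.

\begin{lemma}\label{ell}
If $\cR\subset r\cM r$ is isomorphic to a corner of some $\cM_i$, then $\Delta(\cR)$ is elliptic in $\cM\ot\cM$.
\end{lemma}

\begin{proof}
Applying (R1) and (I2) at each step of the construction of $G$ shows that all property (T) subalgebras are elliptic. This settles the case $G\in\mathscr A$.

Let $G\in\mathscr D$. Write $\cR=\cR_1\ot\cR_2$, with $\cR_1\cong\cL(\G_i')$ and $\cR_2$ a non-amenable factor. Let $\cR_0\subset\cR_1$ be generated by an infinite property (T) subgroup of $\G_i'$. By (R2), $\Delta(\cR_0)$ and $\Delta(\cR_2)$ are large. The first is elliptic, so it has a full atlas. By Lemma \ref{chart}(3), this is also a full atlas for $\Delta(\cR_2)$. By the same lemma it is then a full atlas for $\Delta(\cR)$, which is therefore elliptic.
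\end{proof}

\begin{theorem}\label{per}
For every $i$ there are a subgroup $\La_i<\La$ and partial isometries $w_1,\dots,w_m\in\cM$ with $w_jw_j^*\in\cM_j$, $\sum_jw_j^*w_j=1$ and $w_i\ne0$, such that
\[
\cL(\La_i)=\bigoplus_jw_j^*\cM_jw_j.
\]
Moreover, there are a finite normal subgroup $F\lhd\La_i$ and an index $j$ with $w_j^*w_j=|F|^{-1}\sum_{g\in F}v_g$. The map $gF\mapsto w_jv_gw_j^*$ identifies $\cL(\La_i/F)$ with a corner of $\cM_j$ of trace $1/|F|$.
\end{theorem}

\begin{proof}
Put $\cP=\cL(\G_i')$. The first claim is obtained as in \cite{CI17,CDD20}.

\smallskip
\noindent{\bf Claim 1.} \emph{There is a non-amenable subgroup $\Omega<\La$ with non-amenable centralizer such that $\cP\prec\cL(\Omega)$.}

\smallskip
\noindent\emph{Proof of Claim 1.} By Lemma \ref{ell} there is a normalized intertwiner $(\Delta(p),\theta,v)$ from $\Delta(\cM_i)$ to some $\cM\ot\cM_k$. Let $\cC$ be the image of $\theta$. By the same lemma and $\sigma\Delta=\Delta$, we have $\Delta(p\cM_ip)v^*v\prec\cM_j\ot\cM$ for some $j$. Hence $\cC\prec\cM_j\ot\cM$. On $\cM\ot\cM_k$ the expectations onto $\cM_j\ot\cM$ and $\cM_j\ot\cM_k$ agree, so Popa's criterion gives $\cC\prec_{\cM\ot\cM_k}\cM_j\ot\cM_k$. By (I2), $\Delta(\cM_i)\prec\cM_j\ot\cM_k$.

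Take a normalized intertwiner $(\Delta(p),\theta,v)$ for this last relation. As $\cM_i$ is a factor, we may assume that $p\in\cP$. Then $\theta(\Delta(p\cP p))$ has non-amenable relative commutant in a corner of $\cL(G_j\times G_k)$. Theorem \ref{oz}, (I2) and $\sigma\Delta=\Delta$ give $\Delta(\cP)\prec\cM\ot\cL(H)$, where $H$ is $G_j$ or $G_k$ with one factor omitted. The algebra $\cL(H)'\cap\cM$ has no amenable direct summand, so (R3) proves the claim. \hfill$\square$

\smallskip
Put $\La_0=\Omega C_\La(\Omega)$ and $\cQ=\cL(\La_0)$.

\smallskip
\noindent{\bf Claim 2.} \emph{The algebra $\cQ\subset\cM$ is large and has a non-zero $i$-chart.}

\smallskip
\noindent\emph{Proof of Claim 2.} If $\cQ\prec\cL(\Sigma)$, then an amplification of $\cL(\Sigma)$ contains two commuting algebras without amenable direct summands. This is impossible for $G\in\mathscr D$ by amenability, and for $G\in\mathscr A$ by Theorem \ref{oz}. So $\cQ$ is large.

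Next, any subalgebra of a corner of $\cL(\G_i')$ or $\cL(\G_i'')$ with no amenable direct summand is large. This is clear for $G\in\mathscr D$. For $G\in\mathscr A$, its weakly null sequences of unitaries escape by Lemma \ref{groups}(3). In particular, \eqref{mal} gives $\cP'\cap\cM=\cL(\G_i'')$. By (I1) we obtain $\cL(C_\La(\Omega))\prec\cL(\G_i'')$, and the image of a corresponding intertwiner is large. Since $\cL(\Omega)$ commutes with $\cL(C_\La(\Omega))$, Lemma \ref{chart}(1) provides the chart. \hfill$\square$

\smallskip
Let $(w_j)$ be an atlas for $\cQ$. By Claim 2 and Lemma \ref{chart}(3), $w_i\ne0$. Put $z_j=w_j^*w_j$, $\cB_j=w_j^*\cM_jw_j$ and $\cB=\bigoplus_j\cB_j$. Note that $\cQ z_j\subset\cB_j$.

\smallskip
\noindent{\bf Claim 3.} $\Delta(\cB)\subset\cM\ot\cB$.

\smallskip
\noindent\emph{Proof of Claim 3.} The algebra $\Delta(\cQ)$ is generated by the unitaries $v_g\otimes v_g$, $g\in\La_0$. Popa's criterion for the group $\La_0$ therefore shows that $\Delta(\cQ)$ is large and that $(1\otimes w_l)_l$ is an atlas for it.

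Fix $j$ with $z_j\ne0$. The algebra $\Delta(\cB_j)$ is large, because it contains $\Delta(\cQ z_j)$. It is elliptic by Lemma \ref{ell}, so it has a full atlas $(y_l)$. Each $y_l$ is also an $l$-chart for $\Delta(\cQ)$. By Lemma \ref{chart}(3), $y_l\in(\cM\ot\cM_l)(1\otimes w_l)$. For $x\in\Delta(\cB_j)$ we conclude that
\[
x=\sum_ly_l^*(y_lxy_l^*)y_l\in\sum_l\cM\ot w_l^*\cM_lw_l=\cM\ot\cB.
\]
This proves the claim. \hfill$\square$

\smallskip
For $b\in\cB$ and $g\in\La$, apply the functional $\tau(\,\cdot\,v_g^*)$ to the first leg of $\Delta(b)$. Claim 3 gives $\tau(bv_g^*)v_g\in\cB$. As $\cB\ne0$, it follows that $1\in\cB$ and that $\cB=\cL(\La_i)$ for the subgroup $\La_i=\{g:v_g\in\cB\}$.

Finally, the center of $\cB$ is finite dimensional. So the union $F$ of the finite conjugacy classes of $\La_i$ is a finite normal subgroup, and $\cL(F)$ contains the center of $\cB$. The projection $|F|^{-1}\sum_{g\in F}v_g$ is central in $\cB$ and minimal in $\cL(F)$. It must therefore be one of the $z_j$. Since $\tau(v_gz_j)/\tau(z_j)=1_F(g)$ for $g\in\La_i$, we have $\cB z_j\cong\cL(\La_i/F)$.
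\end{proof}

\section{Superrigidity for the classes $\mathscr D$ and $\mathscr A$}\label{s7}

Say that a unitary $w\in\cM$ \emph{discretizes} $H<G$ if $wu_gw^*\in\T\La$ for all $g\in H$. If $w$ discretizes $G$, then $w\T Gw^*=\T\La$, because $G$ generates $\cM$. The following gluing argument is adapted from \cite[Section 8]{CDD20}.

\begin{lemma}\label{glue}
If each $G_i$ is discretized by some unitary, then so is $G$.
\end{lemma}

\begin{proof}
We first show that if $w$ and $w'$ both discretize $\Sigma$, then $w{w'}^*\in\T\La$. For $s\in\Sigma$, write $wu_sw^*\in\T v_{\delta(s)}$ and $w'u_s{w'}^*\in\T v_{\delta'(s)}$. The absolute values of the Fourier coefficients of $w{w'}^*$ are invariant under the action $g\mapsto\delta(s)g\delta'(s)^{-1}$ of $\Sigma$ on $\La$. So some $g\in\La$ is fixed by a finite index subgroup $\Sigma_0<\Sigma$. The unitary $y=w^*v_gw'$ then satisfies $u_syu_s^*\in\T y$ for $s\in\Sigma_0$. Its Fourier support in $G$ consists of elements with finite $\Sigma_0$-conjugacy orbit. By Lemma \ref{groups}(2), $y$ is a scalar, as required.

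Now follow the construction of $G$. If $w$ and $w'$ discretize $H_1$ and $H_2$, then $w{w'}^*\in\T\La$, so $w$ discretizes $H_1*_\Sigma H_2$. Suppose that $w$ discretizes $H$, and that $t$ is a stable letter with $t\Sigma t^{-1}=\varphi(\Sigma)<H$. Then both $wu_t$ and $w$ discretize $\Sigma$. Hence $wu_tw^*\in\T\La$, and $w$ discretizes ${\rm HNN}(H,\Sigma,\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The case $G\in\mathscr D_0$ is Corollary \ref{B}. Otherwise fix $i$ and apply Theorem \ref{per}, which gives $\cL(\La_i/F)\cong\cL(G_j)^{1/|F|}$. By Corollary \ref{B}, $F$ is trivial. So $w_j$ is a unitary, $j=i$ and $w_i\cL(\La_i)w_i^*=\cL(G_i)$. By Corollary \ref{B} again, $G_i$ is discretized by some unitary. Lemma \ref{glue} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
As in \cite{CI17,CDD20}, we exploit the diagonal subgroup. Fix $i$, take $\La_i$, $F$ and $j$ from Theorem \ref{per}, and put $w=w_j$. Choose $k\ne j$. Theorem \ref{per} for $k$ gives a subgroup $\La_k$ and a non-zero partial isometry $w'$ such that $w'{w'}^*\in\cM_k$ and ${w'}^*\cM_kw'$ is a direct summand of $\cL(\La_k)$. After left multiplication by unitaries of $\cM_j$ and $\cM_k$, we may assume that $ww^*$ and $w'{w'}^*$ are nested projections in $\cL(\Sigma)$. Let $r$ be the smaller one.

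The element $x=w^*w'$ is non-zero. Choose $g_0\in\La$ with $\tau(x^*v_{g_0})\ne0$, so that $x'=wv_{g_0}{w'}^*\ne0$. Put $\Theta=\La_i\cap g_0\La_kg_0^{-1}$.

\smallskip
\noindent{\bf Claim.} \emph{No sequence in $\{wv_gw^*:g\in\Theta\}$ escapes, and $\cL(\Sigma)\prec_{\cM_j}w\cL(\Theta)w^*$.}

\smallskip
\noindent\emph{Proof of the Claim.} For $g\in\Theta$ we have $(wv_gw^*)\,x'\,(w'v_{g_0^{-1}g^{-1}g_0}{w'}^*)=x'$, and the outer terms lie in $\cM_j$ and $\cM_k$. As $j\ne k$, the first assertion follows from \eqref{mal}.

For unitaries $a\in r\cL(\Sigma)r$ we have $(w^*aw)\,x\,({w'}^*a^*w')=x$, and the outer terms lie in $\cL(\La_i)$ and $\cL(\La_k)$. Since $e_{\La_ig_0\La_k}(x)\ne0$, Lemma \ref{mix} and Popa's criterion give $w^*r\cL(\Sigma)rw\prec_{\cL(\La_i)}\cL(\Theta)$. Conjugating by $w$ proves the second assertion. \hfill$\square$

\smallskip
By Theorem \ref{A}, $\La_i/F=K_1\times K_2$, where $\cL(K_1)$ and $\cL(K_2)$ are amplifications by $t_1$ and $t_2$ of the two tensor factors of $\cM_j=\cL(\G)\ot\cL(\G)$, and $t_1t_2=1/|F|$. By symmetry we may assume that $t_1\le1$. Write $\cL(K_1)=p_1\cL(\G)p_1$ and $\cL(K_2)=p_2\mathbb M_d(\cL(\G))p_2$ with $d=\lceil t_2\rceil$, and denote their canonical unitaries by $a_\kappa$ and $b_\lambda$. There is a partial isometry $y\in\mathbb M_{1,d}(\cM_j)$ with $y^*y=p_1\otimes p_2$ such that
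\begin{equation}\label{ab}
wv_gw^*=y(a_\kappa\otimes b_\lambda)y^*\qquad\text{whenever }gF=(\kappa,\lambda).
\end{equation}

Let $\Theta_1$ be the image of $\Theta$ in $K_1$. By the Claim, $\cL(\Sigma)\prec_{\cM_j}\cL(\Theta_1)\ot\cL(\G)$. Popa's criterion, applied to the unitaries $u_\gamma\otimes u_\gamma$ and then to the $u_\gamma$, gives $\cL(\G)\prec_{\cL(\G)}\cL(\Theta_1)$. Hence $\cL(K_1)\prec_{\cL(K_1)}\cL(\Theta_1)$, and so $[K_1:\Theta_1]<\infty$.

Suppose that $h(a_{\kappa_n})\to0$ for some sequence $\kappa_n\in K_1$. This convergence is preserved under multiplication by a fixed element. After passing to a subsequence in a single coset, we may thus assume that $\kappa_n\in\Theta_1$. Lift $\kappa_n$ to $g_n\in\Theta$. By \eqref{ab} and Lemma \ref{groups}(3), applied to matrix entries, the sequence $wv_{g_n}w^*$ escapes. This contradicts the Claim.

Therefore $\inf_\kappa h(a_\kappa)>0$. By (R4), $t_1=1$ and $\T K_1$ is unitarily conjugate to $\T\G$ in $\cL(\G)$. Now $t_2=1/|F|\le1$, so the same argument applies to $K_2$ and gives $t_2=1$. It follows that $F$ is trivial, that $w$ and $y$ are unitaries, and that $j=i$. By \eqref{ab}, $G_i$ is discretized by some unitary. As $i$ was arbitrary, Lemma \ref{glue} finishes the proof.
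\end{proof}

\begin{thebibliography}{CdSS15}

\bibitem[ACF26]{ACF26} J. F. Ariza Mej\'ia, I. Chifan and A. Fern\'andez Quero, \emph{Non-amenable C$^*$-superrigid groups that are not W$^*$-superrigid}, arXiv:2602.05290.

\bibitem[BO08]{BO08} N. P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[CDD20]{CDD20} I. Chifan, A. Diaz-Arias and D. Drimbe, \emph{New examples of W$^*$ and C$^*$-superrigid groups}, arXiv:2010.01223.

\bibitem[CdSS15]{CdSS15} I. Chifan, R. de Santiago and T. Sinclair, \emph{W$^*$-rigidity for the von Neumann algebras of products of hyperbolic groups}, Geom. Funct. Anal. 26 (2016).

\bibitem[CI17]{CI17} I. Chifan and A. Ioana, \emph{Amalgamated free product rigidity for group von Neumann algebras}, Adv. Math. 329 (2018).

\bibitem[CY26]{CY26} I. Chifan and Z. Yang, \emph{Bi-exact wreath-like product groups}, arXiv:2609.24923.

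\bibitem[Co76]{Co76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem[CD26]{CD26} J. Curda and D. Drimbe, \emph{Examples of W$^*$ and C$^*$-superrigid product groups}, arXiv:2602.05618.

\bibitem[De18]{De18} T. Deprez, \emph{Ozawa's class $\mathcal S$ for locally compact groups and unique prime factorization of group von Neumann algebras}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020).

\bibitem[DD25]{DD25} C. Ding and D. Drimbe, \emph{Relative solidity for biexact groups in measure equivalence}, arXiv:2503.24167.

\bibitem[Dr20]{Dr20} D. Drimbe, \emph{Product rigidity in von Neumann and C$^*$-algebras via s-malleable deformations}, arXiv:2012.04089.

\bibitem[DHI16]{DHI16} D. Drimbe, D. Hoff and A. Ioana, \emph{Prime II$_1$ factors arising from irreducible lattices in products of rank one simple Lie groups}, J. Reine Angew. Math. 757 (2019).

\bibitem[FV10]{FV10} P. Fima and S. Vaes, \emph{HNN extensions and unique group measure space decomposition of II$_1$ factors}, Trans. Amer. Math. Soc. 364 (2012).

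\bibitem[Io11]{Io11} A. Ioana, \emph{Uniqueness of the group measure space decomposition for Popa's $\mathcal{HT}$ factors}, Geom. Funct. Anal. 22 (2012).

\bibitem[IPP05]{IPP05} A. Ioana, J. Peterson and S. Popa, \emph{Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. 200 (2008).

\bibitem[IPV10]{IPV10} A. Ioana, S. Popa and S. Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. 178 (2013).

\bibitem[IM19]{IM19} Y. Isono and A. Marrakchi, \emph{Tensor product decompositions and rigidity of full factors}, arXiv:1905.09974.

\bibitem[KV15]{KV15} A. S. Krogager and S. Vaes, \emph{A class of II$_1$ factors with exactly two group measure space decompositions}, J. Math. Pures Appl. 108 (2017).

\bibitem[OP03]{OP03} N. Ozawa and S. Popa, \emph{Some prime factorization results for type II$_1$ factors}, Invent. Math. 156 (2004).

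\bibitem[Po01]{Po01} S. Popa, \emph{On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. 163 (2006).

\bibitem[Po03]{Po03} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I}, Invent. Math. 165 (2006).

\bibitem[PV09]{PV09} S. Popa and S. Vaes, \emph{Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity}, Invent. Math. 182 (2010).

\bibitem[Va08]{Va08} S. Vaes, \emph{Explicit computations of all finite index bimodules for a family of II$_1$ factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\end{thebibliography}

\end{document}
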